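# A short proof of Morrow's theorem on composite images of Galois

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbf Q$ be a non-CM elliptic curve whose mod 2 and mod 3 representations are both non-surjective. We show by hand that its 2-adic image, up to sign, is one of 26 explicit groups. This proves, sharpens and corrects the main theorem of Morrow's paper on composite images of Galois. The proof uses Kummer theory and elementary descent.

## 1. Results

### Morrow's theorem

Write $H_i\subset \mathrm{GL}_2(\mathbf Z_2)$ for the groups of Rouse and Zureick-Brown [RZB]. Thus $H_2,H_6,H_8$ are the preimages of the subgroups of order $3,2,1$ of $\mathrm{GL}_2(\mathbf F_2)$. Let $B$ and $N$ be the Borel subgroup and the non-split Cartan normalizer in $\mathrm{GL}_2(\mathbf F_3)$. All groups are taken up to conjugacy.

Theorem A of [M] says that, for $m\le4$, a "simultaneously non-surjective" image modulo $2^m$ and $3$ lies in a group of the following list $L_m$.

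- $L_1$: $H_2\times B$, $H_6\times B$, $H_6\times N$, and three subgroups of these.
- $L_2$: $H_i\times B$ for $i=9,10,13$, and $H_i\times N$ for $i=11,12$.
- $L_3$: $H_i\times N$ for $i=30,31,39,45,47,50$.
- $L_4$: $H_i\times N$ for $i=103,104,105,107,110,112,113,114,150,153,165,166$.

The hypothesis needs care. If it means only that both representations are non-surjective, the statement is false for $m\geq2$; Section 5 gives a counterexample. The proof in [M, §3.1] concerns a tower in which the image becomes smaller at each of the levels $2,4,\dots,2^m$.

To state this precisely, put $G=\pm\rho_{E,2^\infty}(\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q))$. Let $G_m$ be the preimage in $\mathrm{GL}_2(\mathbf Z_2)$ of $G \bmod 2^m$. The tower hypothesis is $G_0\supsetneq G_1\supsetneq\dots\supsetneq G_m$. We prove the theorem under this hypothesis and also determine what the tower misses.

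### Previous work

Morrow starts from the classification in [RZB] and uses Magma to treat 78 isomorphism classes of curves, of genus up to 6. The tools include Jacobian rank bounds, Chabauty–Coleman integration and Prym varieties. Four curves, those for $H_{105},H_{107},H_{150},H_{153}$, are left undetermined.

The later work I know of is also computational.

- Daniels and González-Jiménez [DG] recover the case $m=1$.
- Chiloyan [Ch] finds the 2-adic images of curves with a 3-isogeny, using the database of [RZB].
- Hernandez [He] derives square-class criteria for $G=H_6$ from the same database.
- Mayle and Rouse [MR] compute the rational points on almost all modular curves of level at most 70 that map to an elliptic curve of rank 0 over $\mathbf Q$. According to the Jacobian decompositions in [M], the four undetermined curves have no such map.

### Statement

Put $S=\{\pm1,\pm2\}$. For a curve $y^2=x(x^2+ax+b)$ put
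$$\lambda=1-\frac{a^2}{4b},\qquad\text{so that}\qquad j=\frac{64(4\lambda-1)^3}{\lambda}.$$
This is a coordinate on $X_0(2)$, and the 2-isogenous curve has invariant $1/\lambda$. A subgroup of $H_6$ containing $-I$ has *type* $\varphi$ if its modular curve is the $t$-line, mapped to $X_0(2)$ by $\lambda=\varphi(t)$ or by $1/\lambda=\varphi(t)$.

**Theorem 1.** *Let $E/\mathbf Q$ be a non-CM elliptic curve whose mod 2 and mod 3 representations are both non-surjective. Then its mod 3 image lies in $B$ or in $N$.*

1. *If $E$ has no rational point of order 2, then $G=H_2$ and the mod 3 image lies in $B$.*
2. *Suppose $E$ has a rational point of order 2. If the mod 3 image lies in $B$ (respectively $N$), then $G$ has a type marked $B$ (respectively $N$) in the table.*

| type $\varphi$ | mod 3 | groups | level |
|---|---|---|---|
| $t$ | $B,N$ | $H_6$ | 2 |
| $1-t^2$ | $B$ | $H_8,H_{13}$ | 2, 4 |
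| $1+t^2$ | $B$ | $H_9,H_{10}$ | 4 |
| $1+2t^2$ | $B$ | two groups $(\dagger)$ | 8 |
| $1-2t^2$ | $B,N$ | two groups $(\dagger)$ | 8 |
| $\pm2t^2$ | $N$ | two groups $(\dagger)$ | 8 |
| $t^2,\ -t^2$ | $N$ | $H_{11},H_{12}$ | 4 |
| $t^4,\ 4t^4,\ -t^4,\ -4t^4$ | $N$ | $H_{47},H_{50},H_{31},H_{30}$ | 8 |
| $(2t^2-1)^2$ | $N$ | $H_{45},H_{39}$ | 8 |
| $4t^8$ | $N$ | $H_{113},H_{114}$ | 16 |
| $-4t^8$ | $N$ | $H_{103},H_{104}$ | 16 |
| $(2t^4-4t^2+1)^2$ | $N$ | $H_{112},H_{105}$ | 16 |

The last two columns translate types into the notation of [RZB], and are not used to prove Theorem 1. For example, in the coordinates of [RZB],
$$\lambda=(f_{11}/8)^2,\qquad f_{11}=-64/(f_{39}^2-8),\qquad f_{39}=4-f_{105}^2.$$

**Theorem 2.** *Let $E$ be as in Theorem 1, and suppose $G_m\ne G_{m-1}$. Then $m\le4$. The image modulo $3\cdot2^m$ lies in a group of $L_m$, unless $m=3$ and $G_2=G_1$; in that case $G$ is one of the six groups $(\dagger)$. Moreover, the entries $i=107,110,150,153,165,166$ may be deleted from $L_4$.*

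The exception cannot occur under the tower hypothesis, so Theorem 2 contains all four parts of Morrow's Theorem A.

### What is new

The proof needs no enumeration of subgroups, no computer, no Jacobian of dimension greater than one, and no $p$-adic integration. It gives the exact group $G$, where [M] gives a group containing it. It also shows that three of Morrow's four undetermined curves have only cusps and CM points.

We do not decide whether the last row of the table occurs. Both of its groups are in $L_4$, so Theorem A does not require this.

## 2. Four Diophantine lemmas

We use the Mordell–Weil groups of ten elliptic curves over $\mathbf Q$. Each has a rational point of order 2 and conductor at most 576, and appears in Cremona's tables [Cr].

- **(M1)** The affine rational points of $Y^2=X^3+1$ have $X\in\{-1,0,2\}$. Those of $Y^2=X^3-k$, for $k=1,8,27$, have $Y=0$.
- **(M2)** The affine rational points of $y^2=x^3-9x$ have $y=0$.
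- **(M3)** If $cy^2=s(s+1)(s-3)$ with $c\in S$, $s\in\mathbf Q$ and $y\in\mathbf Q^\times$, then $s\in\{1,-3\}$.
- **(M4)** The rational points of $Y^2=X^3+8$ are generated by $P=(2,4)$, of infinite order, and $T=(-2,0)$.

Write $\square$ for the set of nonzero rational squares, and put $\Sigma=S\cdot\square$. This is the group of nonzero rationals with even valuation at every odd prime.

**Lemma 1.** *Let $g,h\in\mathbf Z[t]$ have leading coefficients of the form $\pm2^k$ and no common zero in $\mathbf F_p$ for any odd $p$. Suppose $\deg h$ is even. If $t_0\in\mathbf Q$ and $g(t_0)h(t_0)\in\Sigma$, then $h(t_0)\in\Sigma$.*

*Proof.* Let $p$ be odd. If $v_p(t_0)<0$, then $v_p(h(t_0))=v_p(t_0)\deg h$ is even. Otherwise one of $g(t_0),h(t_0)$ is a $p$-adic unit, so both have even valuation. ∎

**Lemma 2.** *Let $u\notin\{0,\pm1,-8,-1/8\}$ be a rational cube with $1-u\in\Sigma$. Then* (a) *$1-u\in2\square$, and* (b) *$u\notin\Sigma$.*

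*Proof.* (a) Write $u=x^3$ and $1-u=cy^2$ with $c\in S$. Then $(-cx,c^2y)$ lies on $Y^2=X^3+c^3$, so $c=2$ by (M1).

(b) Suppose $u\in\Sigma$. Then (a) applies to $1/u$ as well, so $-u=(1-u)/(1-1/u)$ is a square. Hence $u=-z^6$ with $z\neq0,\pm1$. As in [M, §5.3], factor $1+z^6=(z^2+1)(z^4-z^2+1)$. Lemma 1 shows that $s=-(z^4-z^2+1)/z^2$ lies in $\Sigma$. Also
$$s+1=-(z-1/z)^2,\qquad s-3=-(z+1/z)^2.$$
So (M3) gives $s\in\{1,-3\}$. For neither value is $-(s+1)$ a square, a contradiction. ∎

**Lemma 3.** *If $z\in\mathbf Q^\times$, then $8z^6+4z^3+1\notin\Sigma$.*

*Proof.* Suppose otherwise. The number is positive, so it is a square in $k=\mathbf Q(\sqrt2)$. Put
$$\varepsilon=1+\sqrt2,\qquad s=2z+\frac1z,\qquad x=\frac{3(s+2\sqrt2)}{s-2}.$$
Here $s\neq2$, because $s^2\ge8$. Expanding gives
$$x^2+6\sqrt2\,x+3\varepsilon^{-2}=\frac{6\varepsilon^2(s^2+2s-2)}{(s-2)^2},$$
$$(s+2\sqrt2)(s-2)(s^2+2s-2)=\frac{(1+\sqrt2z)^2(8z^6+4z^3+1)}{z^4}.$$
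Since $18$ is a square in $k$, the number $x$ is the abscissa of a $k$-point of
$$C:\ y^2=x(x^2+6\sqrt2\,x+3\varepsilon^{-2}).$$

*The rank of $C(k)$ is zero.* The curve 2-isogenous to $C$ is $y^2=x(x^2-12\sqrt2x+12\varepsilon^2)$. Scaling $x$ by 2 identifies it with the Galois conjugate of $C$. Descent by 2-isogeny [Si, X.4] therefore gives $2^{\mathrm{rank}+2}=|\alpha|^2$, where $\alpha\subset k^\times/k^{\times2}$ is the image of the map $(x,y)\mapsto x$, $(0,0)\mapsto3$. As $k$ has class number one and 3 is inert, $\alpha\subset\langle-1,\varepsilon,3\rangle$.

Suppose that the abscissa $x$ of some point is a unit $u$ times a square. Then $v_3(x)$ is even. It is not positive, since otherwise $v_3(y^2)=v_3(x)+1$. Hence $y^2/x^3\equiv1\pmod 3$, and $u$ is a square in $\mathbf F_9$. So $u$ has norm 1 and is $\pm$ a square. Under the embedding $\sqrt2\mapsto-\sqrt2$, all real points have $x\geq0$, so $u$ is a square. Thus $\alpha=\{1,3\}$ and the rank is zero.

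*The torsion has order 6.* For $R=(3,3\sqrt2\varepsilon)$, both $2R$ and $R+(0,0)$ have abscissa $\varepsilon^{-2}$. So $R$ has order 6. Reduction at a prime above 7 bounds the torsion by 13. Order 12 is impossible, because neither $3\varepsilon^{-2}$ nor $12\varepsilon^2$ is a square in $k$.

It follows that $x\in\{0,\,3,\,3-2\sqrt2\}$. But
$$x=\frac{3s}{s-2}+\frac{6}{s-2}\sqrt2$$
is irrational, and its rational part is not 3. ∎

The next lemma replaces both the Chabauty and the Prym computations of [M, §6.2]. Its case $c=2$ is the curve for $H_{107}$, which is left open there. Step 2 uses a familiar device for finding squares in elliptic divisibility sequences; compare [ERS].

**Lemma 4.** *Suppose $t\in\mathbf Q$, $t\ne1$, that $2t^2-1$ is a cube, and that $1+t\in c\,\square$ with $c\in S$. Then $c=1$.*

*Proof.* Write $2t^2-1=z^3$. Then $Q=(X,Y)=(2z,4t)$ lies on the curve of (M4), with $Y+4\in c\,\square$ and $Q\neq\pm P$. The descent homomorphism $X+2$, taken modulo squares, sends $P$ to 1 and $T$ to 3.

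*Step 1: if $Q\in T+\mathbf ZP$, then $c=1$.* Here $X+2=3w^2$ and
$$Y^2=9w^2(3w^4-6w^2+4).$$
If $w=0$, then $Y+4=4$. Otherwise $3w^4-6w^2+4$ is a square. This forces $v_3(w)\ge0$, so $Y+4\equiv1\pmod3$ and $c\in\{1,-2\}$.

The odd part of $3w^4-6w^2+4$ is $3 \bmod 8$ if $v_2(w)<0$, and $7\bmod 8$ if $v_2(w)=1$. So $v_2(w)=0$ or $v_2(w)\geq2$. Then $v_2(Y)=0$ or $v_2(Y)\ge3$. In both cases $v_2(Y+4)$ is even, so $c=1$.

It remains to exclude $Q\in\mathbf ZP$. For $n\neq0$ write
$$nP=\Big(\frac{A_n^2}{D_n^2}-2,\ \pm\frac{A_nC_n}{D_n^3}\Big),\qquad C_n^2=A_n^4-6A_n^2D_n^2+12D_n^4,$$
with positive integers $A_n,C_n,D_n$ and $\gcd(A_n,D_n)=1$. From $2P=(-7/4,13/8)$ and $X(3P)=34/225$ we get $C_2=13$ and $D_3=15$. Call an integer *almost square* if it has even valuation at every prime $p\geq5$.

*Step 2: if $m\neq 0$ is even and $D_m$ is almost square, then $m=\pm2$.* The duplication formula reads
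$$\frac{A_{2n}}{D_{2n}}=\frac{|A_n^4-12D_n^4|}{2A_nC_nD_n}.$$
No prime $p\ge5$ divides two of $A_n$, $C_n$, $D_n$, $A_n^4-12D_n^4$. So if $D_{2n}$ is almost square, then so are $C_n$ and $D_n$. Write $m=2^kn$ with $n$ odd. Then $C_n$ is almost square, and so is $C_{2n}$ if $k\ge2$.

Modulo 2, the point $P$ has singular reduction and $2P$ does not. So $nP$ has singular reduction, which means that $A_n=2U$ is even and $D_n$ is odd. Then
$$(C_n/2)^2=U^4+3(U^2-D_n^2)^2$$
is odd. Also $3\nmid C_n$, since otherwise $3\mid A_n$ and $v_3(C_n^2)=1$. Hence $C_n/2=W^2$ for an integer $W$.

The point $\big(3W^2/U^2,\ 9W(U^2-D_n^2)/U^3\big)$ now lies on $y^2=x^3-9x$. By (M2), $U=D_n$, so $n=\pm1$. Since $C_2=13$, we have $k=1$.

*Step 3: $Q=nP$ is impossible.* We know that $n\neq0,\pm1$. Let $p\geq5$.

If $p\mid D_n$, then $v_p(Y+4)=-3v_p(D_n)$. If $p\mid D_{n+1}$, then $(X,Y)\equiv(2,-4)\pmod p$, and the identities
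$$X(Q+P)=\Big(\frac{Y-4}{X-2}\Big)^2-X-2,\qquad (Y+4)(Y-4)=(X-2)(X^2+2X+4)$$
give $v_p(D_{n+1})=v_p(X-2)=v_p(Y+4)$.

So $D_n$ and $D_{n+1}$ are both almost square. By Step 2, $n\in\{2,-2,-3\}$. The values $2$ and $-3$ are excluded by $D_3=15$. For $n=-2$ we have $Y+4=19/8\notin\Sigma$. ∎

## 3. Kummer theory in the 2-adic tower

Let $\mathcal E$ be the elliptic curve $y^2=x\big(x^2+2x+(1-\lambda)^{-1}\big)$ over $\mathbf Z[\frac12,\lambda,\frac1{\lambda(1-\lambda)}]$. Let $F$ be the field generated over $\mathbf Q(\lambda)$ by the abscissas of its points of 2-power order. This is the field of modular functions of 2-power level. We use three standard facts; see [Sh, Ch. 6] and [RZB, §2].

- **(F1)** $F$ contains all roots of unity of 2-power order, and hence $\sqrt c$ for all $c\in S$. Its Galois group over $\mathbf Q(\lambda)$ is the pro-2 group $H_6/\{\pm I\}$. The fixed field of an open subgroup is the function field of its modular curve.
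- **(F2)** The ramification index of $F$ over $\lambda=1$ is 2. Indeed $\lambda=1$ is a simple zero of $j-1728=64(\lambda-1)(8\lambda+1)^2/\lambda$.
- **(F3)** Let $E$ be a non-CM curve over a number field $K$, with a $K$-point of order 2 and invariant $\lambda_0$. It is a quadratic twist of $\mathcal E_{\lambda_0}$. Fix a place of $F$ extending $\lambda\mapsto\lambda_0$. Its finite values lie in $K(\mathcal E_{\lambda_0}[2^\infty])$. In the corresponding basis, put $G=\pm\rho_{E,2^\infty}(\mathrm{Gal}(\overline K/K))$. Then the finite values of the place on $F^G$ lie in $K$.

A subscript $0$ will denote the value at this place.

As in [RZB], we descend through maximal subgroups. The next lemma lets us read them off from a factorization. For $\varphi\in\mathbf Z[t]$, call a nonconstant irreducible polynomial in $\mathbf Z[t]$ *admissible* if it divides $\varphi$ or is a simple factor of $\varphi-1$.

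**Lemma 5.** *In the setting of (F3), let $[K:\mathbf Q]$ be odd. Suppose $\lambda=\varphi(t)$, where $t\in F^G$ and $\varphi\in\mathbf Z[t]$ has leading coefficient $\pm2^k$. If $F^G\neq\mathbf Q(t)$, then*
$$g(t)=cs^2$$
*for some $s\in F^G$, some $c\in S$, and some nonempty product $g$ of distinct admissible polynomials. In particular $g(t_0)\in cK^{\times2}$.*

*Proof.* A proper closed subgroup of a pro-2 group lies in an open subgroup of index 2. So $F^G$ contains a quadratic extension of $\mathbf Q(t)$.

The curve $\mathcal E$ has good reduction over the factorial ring $\mathbf Z[\frac12,t,\frac1{\varphi(\varphi-1)}]$, so the extension is unramified over this ring. It is therefore generated by the square root of a unit. Modulo squares this unit is $cg$, where $c\in S$ and $g$ is a product of distinct irreducible factors of $\varphi(\varphi-1)$.

By (F2), $F/\mathbf Q(t)$ is unramified at a multiple factor of $\varphi-1$, so no such factor divides $g$. Finally $g$ is nonconstant, because $K$ contains no quadratic field. ∎

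Some of these square roots are not modular functions. Two CM curves detect this.

**Lemma 6.** *None of the equations*
$$X^4=\lambda/2,\qquad X^8=\lambda,\qquad X^{16}=\lambda/4,\qquad (1-X^2)^4=\lambda$$
*has a solution in $F$.*

*Proof.* Each equation is irreducible over $\mathbf Q(\lambda)$, being linear in $\lambda$. So if it has a root in $F$, it splits in $F$. Specialize at $\lambda=4,4,64,4$ respectively. The roots then include $\sqrt[4]2$ in the first three cases and $\sqrt{1+\sqrt2}$ in the last.

These numbers have non-abelian Galois closures unramified at every odd prime. The closures therefore stay non-abelian over $\mathbf Q(\sqrt{-3})$ and $\mathbf Q(\sqrt{-7})$. But $\mathcal E_4$ and $\mathcal E_{64}$ have $j=54000$ and $j=255^3$. They have CM by orders in these two fields, over which their torsion points generate abelian extensions. This is a contradiction. ∎

## 4. Proof of Theorem 1

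A proper subgroup of $\mathrm{GL}_2(\mathbf F_3)$ with surjective determinant lies in $B$ or in the Sylow 2-subgroup $N$. If the mod 3 image lies in $N$, then the discriminant is a cube, and hence so is $j$ [Se, §§2.4, 5.3].

### No rational point of order 2

Here $K=\mathbf Q(E[2])$ is a cyclic cubic field. So the discriminant is a square, and so is $j-1728$. If $j$ were a cube, (M1) for $Y^2=X^3-27$ would give $j=1728$. Thus the mod 3 image lies in $B$.

Let $e_1,e_2,e_3\in K$ be the abscissas of the points of order 2. The curve $X(2)$ is given by $1/\lambda=1-t^2$, and for $E$ we have
$$1+t_0=\frac{2(e_1-e_3)}{e_2-e_3},\qquad 1-t_0=\frac{2(e_2-e_1)}{e_2-e_3}.$$
Lemma 5 also holds with $1/\lambda$ in place of $\lambda$, because the 2-isogeny does not change $F$. Apply it over $K$.

If $G\not\supset H_8$, then $c\prod_{l\ne i}(e_i-e_l)$ is a square in $K$ for some $c\in S$ and some $i$. By Galois conjugation this holds for all $i$. But $K$ is real, and these three numbers do not all have the same sign. So $G\supset H_8$, and $G=H_2$.

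### The procedure in the remaining cases

Now let $E$ have a rational point of order 2. Since $E$ has no CM,
$$\lambda_0\notin\{0,\ \pm1,\ 4^{\pm1},\ (-8)^{\pm1},\ 64^{\pm1}\}.\tag{1}$$

Start with $\varphi=t$. If $F^G=\mathbf Q(t)$, then $G$ has type $\varphi$. Otherwise Lemma 5 gives $g(t)=cs^2$, with $g(t_0)\in\Sigma$. We show that this is either impossible, or expresses $\lambda^{\pm1}$ as a polynomial of twice the degree from the table. The table is finite, so this proves the theorem.

At any stage we may replace $\lambda$ by $1/\lambda$, since 2-isogenous curves have the same mod 3 representation. For $\varphi=t$, the choices for $g$ are $t$, $1-t$ and $t(t-1)$. The last two are exchanged by $\lambda\mapsto1/\lambda$, up to squares. So the first step leads to
$$\lambda=cs^2\qquad\text{or}\qquad\lambda=1-cs^2.\tag{2}$$

### Mod 3 image in $B$

The 3-division polynomial $3x^4+4ax^3+6bx^2-b^2$ has a nonzero rational root. After a quadratic twist this root is 4. Putting $b=16\tau$ gives $a=\tau^2-6\tau-3$, so
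$$\lambda_0=-\frac{(\tau-1)^3(\tau-9)}{64\tau},\qquad 1-\lambda_0=\frac{(\tau^2-6\tau-3)^2}{64\tau}.$$
By (1), $\tau\notin\{1,9,\pm3\}$.

We claim that $\lambda_0\notin\Sigma$. Put $r=-(\tau-3)^2/(4\tau)$. Then
$$r+1=-\frac{(\tau-1)(\tau-9)}{4\tau}\in\lambda_0\square,\qquad r(r-3)=\Big(\frac{\tau^2-9}{4\tau}\Big)^2.$$
If $\lambda_0\in\Sigma$, then (M3) gives $r\in\{1,-3\}$. But then $r(r-3)$ is not a square. This proves the claim.

So (2) leads only to $\varphi=1-ct^2$, and at the next step $g\neq\varphi$. The only other choice is $c=1$ and $g=1\pm t$. In that case $\tau=\sigma^2$, and for a suitable sign of $\sigma$,
$$g(t_0)=1-\frac{\sigma^4-6\sigma^2-3}{8\sigma}=-\frac{(\sigma+1)^3(\sigma-3)}{8\sigma}.$$
By (M3), $\sigma\in\{1,-3\}$, so $\tau\in\{1,9\}$. This is excluded, and the procedure stops.

### Mod 3 image in $N$

Now $\lambda_0$ is a cube. Below, Lemma 2 is applied to rationals $u$ with $u=\lambda_0$ or $u^2=\lambda_0$. Any such $u$ is a cube, and by (1) it is not one of the excluded values.

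If $\lambda=1-cs^2$ in (2), then $c=2$ by Lemma 2(a). For $\varphi=1-2t^2$ the only choice is $g=\varphi$, which contradicts Lemma 2(b). So this branch stops.

On the other branch $\lambda_0\in\Sigma$, so Lemma 2(b) gives
$$1-\lambda_0\notin\Sigma.\tag{3}$$
Four cases cover all the remaining types.

**(i) $\varphi\in\{-t^2,\ \pm2t^2,\ -t^4,\ \pm4t^4,\ \pm4t^8\}$.** Write $g=t^eh$ with $h\mid1-\varphi$. The polynomial $1-\varphi$ is irreducible, except for the following factorizations into irreducibles:
$$1-\varphi=(1-w)(1+w)\qquad(\varphi=w^2,\ \ w=2t^2\text{ or }2t^4),$$
$$1-\varphi=(2w^2+2w+1)(2w^2-2w+1)\qquad(\varphi=-4w^4,\ \ w=t\text{ or }t^2).$$
All these factors have even degree and constant term 1, so $h(t_0)\in\Sigma$ by Lemma 1. Each nonconstant $h$ is impossible:

- $h=1-\varphi$ contradicts (3).
- $h=1\pm w$ contradicts Lemma 2(b), since $w_0\in\Sigma$.
- $h=2w^2\pm2w+1$ contradicts Lemma 3. Indeed $4w_0^4$ is a cube, so $\pm w_0=2z^3$ for some $z\in\mathbf Q^\times$.

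Hence $t=cs^2$, and $\sqrt t\in F$. By (F1) and Lemma 6, this rules out $\varphi=\pm2t^2$, $-t^4$ and $\pm4t^8$.

From $\varphi=-t^2$ we reach $\lambda=-s^4$ or $-4s^4$. From $\varphi=\pm4t^4$ we reach $\lambda=\pm4s^8$ or $\lambda=\pm64s^8$. In the last case $1/\lambda=\pm4\big(1/(2s)\big)^8$. All of these are in the table.

**(ii) $\varphi=t^2$.** The admissible polynomials are $t$ and $1\pm t$. If $g=t$, then $\lambda=s^4$ or $4s^4$. By Lemma 1 and (3), $g$ is not divisible by $1-t^2$.

In the remaining cases, the substitutions $t\mapsto-t$ and $t\mapsto1/t$ reduce us to $1+t=cs^2$. Lemma 2(a) gives $c=2$, so $\lambda=(2s^2-1)^2$.

**(iii) $\varphi=t^4$.** The admissible polynomials are $t$, $1\pm t$ and $1+t^2$. By Lemmas 1 and 2(b), $g$ is divisible by neither $1+t^2$ nor $1-t^2$. The same substitutions reduce us to $g=t$ or $g=1-t$. Then $\sqrt t$ or $\sqrt{1-t}$ lies in $F$, contrary to Lemma 6.

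**(iv) $\varphi=w^2$, where $w=2r^2-1$ and $r=t$ or $r=t^2-1$.** Here $\varphi-1=4r^2(r^2-1)$. The polynomial $w$ is irreducible of even degree, and $w\equiv1\pmod{r^2-1}$. If $w\mid g$, then Lemma 1 gives $w_0\in\Sigma$. Since $1+w_0=2r_0^2\in\Sigma$, this contradicts Lemma 2(b). So $g$ is a product of simple factors of $r^2-1$.

For $r=t$, the choice $g=t^2-1$ contradicts (3). So, after changing the sign of $t$ if necessary, $1+t=cs^2$. Now $2t_0^2-1$ is a cube, and $t_0\ne1$ by (1). Lemma 4 gives $c=1$. Hence $t=s^2-1$ and $\lambda=(2s^4-4s^2+1)^2$.

For $r=t^2-1$, we have $r^2-1=t^2(t^2-2)$. The only choice is $g=t^2-2$, which contradicts (3). So the procedure stops. ∎

## 5. Proof of Theorem 2

The case $m=1$ is immediate from Theorem 1. In general, $G_m\neq G_{m-1}$ implies that $G$ has level at least $2^m$. So $m\le4$.

The six groups $(\dagger)$ have index 2 in $H_6$ and level 8. For them $G_1=G_2=H_6$ and $G_3=G$, which is the stated exception.

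For the other groups, the table shows that those of levels 4, 8 and 16, paired with their mod 3 groups, belong to $L_2$, $L_3$ and $L_4$ respectively. By Section 4, each one of level 16 lies in one of level 8, and each one of level 8 lies in $H_{11}$ or $H_{12}$. So if $G$ has level at least $2^m$, the image lies in a group of $L_m$.

Finally, the only groups of level 16 in the table are $H_{103},H_{104},H_{105},H_{112},H_{113},H_{114}$. The other six entries of $L_4$ may therefore be deleted. ∎

**The exception is necessary.** The curve $y^2=x(x^2-11x+32)$ has the point $(0,0)$ of order 2 and the point $(4,4)$ of order 3. So it is non-surjective modulo 3 and modulo every $2^m$. It has
$$j=-\frac{15625}{28},\qquad \lambda_0=\frac7{128}=1-2\Big(\frac{11}{16}\Big)^2.$$
Thus it has no CM, and $G$ has type $1-2t^2$. Since $G_2=H_6$, its image lies in no group of $L_2$. Since $j$ is not a cube, its image lies in no group of $L_3$ or $L_4$. This also refutes the literal reading of [M, Theorem A(2)–(4)].
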